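# Semisimplify first: a short proof of Serre's theorem on the reduction of orthogonal and symplectic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre proved that the semisimplified reduction of an orthogonal or symplectic representation over a discretely valued field is again orthogonal or symplectic, and that the resulting quadratic form realizes the two Springer residues of the original one. We deduce the full theorem, for algebras with involution, from one diagonal change of basis followed by Gram–Schmidt orthogonalization. The proof uses no dual lattices, isotropic submodules or hyperbolic forms, and it does not use the Brauer–Nesbitt theorem. It also works in residue characteristic 2 and over arbitrary valuation rings.

## 1. The theorem

Let $R$ be a discrete valuation ring, not necessarily complete, with uniformizer $\pi$, fraction field $K$ and residue field $k$. Let $A$ be an $R$-algebra with an $R$-linear involution $a\mapsto a^*$. A bilinear form $B$ on an $A$-module is *compatible* if
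$$B(ax,y)=B(x,a^*y)\qquad\text{for all }a,x,y.$$
For a group algebra $R[G]$ with $g^*=g^{-1}$, this means that $B$ is $G$-invariant.

Let $V$ be a finite-dimensional $K$-vector space with an action of the $R$-algebra $A$, and let $L\subset V$ be an $A$-stable lattice. Write $V_k$ for the direct sum of the composition factors of the $A$-module $L/\pi L$. By Brauer–Nesbitt, $V_k$ does not depend on $L$. We will not need this, because our proof applies to any given $L$.

The *Springer residues* are the additive maps of Witt groups $\partial_1,\partial_2:W(K)\to W(k)$ characterized, for $u\in R^\times$, by
$$
(\partial_1,\partial_2)\langle u\pi^m\rangle=
\begin{cases}(\langle\bar u\rangle,\,0)& m\text{ even},\\ (0,\,\langle\bar u\rangle)& m\text{ odd}.\end{cases}
\tag{1}
$$
See [Sp] or [MH, IV, §1].

**Theorem 1** (Serre). *Let $B$ be a nondegenerate compatible form on $V$ which is symmetric (resp. alternating). Then there is a decomposition of $A$-modules $V_k=E_1\oplus E_2$ such that:*

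1. *each $E_i$ carries a nondegenerate compatible form $b_i$ which is symmetric (resp. alternating);*
2. *if $B$ is symmetric and $\operatorname{char}k\ne2$, then $[b_i]=\partial_i[B]$ in $W(k)$ for $i=1,2$.*

Taking $b=b_1\perp b_2$ gives Theorems 5.1.4 and 5.1.7 of [Se]. The case $A=R[G]$ gives Theorems A and B of that paper.

## 2. Earlier proofs, and what is new

The ingredients for part 1 are due to Thompson [Th]. Related results for finite groups were proved by Gagola [Ga] and by Silverberg and Zarhin [SZ]. Bayer-Fluckiger and Taelman [BT] construct a residue map on equivariant Witt groups by methods similar to Thompson's.

The shortest proof of the whole of Theorem 1 that I know is the variant in [Se, §5.2], which replaces Serre's "middles" of lattices by Thompson's maximal lattice. It has five parts.

* **(a)** Construct a stable lattice $\Lambda$ whose dual $\Lambda'$ satisfies $\pi\Lambda'\subset\Lambda\subset\Lambda'$. Such *almost self-dual* lattices also underlie [SZ] and [BT].
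* **(b)** Obtain nondegenerate forms on $\Lambda/\pi\Lambda'$ and $\Lambda'/\Lambda$.
* **(c)** Compare $\Lambda$ with $L$ by the Brauer–Nesbitt theorem.
* **(d)** Prove a separate theorem over $k$ that transfers a form from a module to its semisimplification. One takes a maximal totally isotropic submodule $T$ and shows that $T^\perp/T$ is semisimple. One then puts a hyperbolic form on the sum of $T^{\rm ss}$ and its dual, and checks that the Witt class is unchanged.
* **(e)** Orthogonalize $\Lambda$ to identify the residues.

The new point is to reverse the order of the argument. We semisimplify *before* looking at the form, by rescaling a basis over $K(\pi^{1/N})$. Once the reduction is semisimple, the orthogonalization in (e) can be made to respect the action modulo the uniformizer, and it then produces the required forms by itself. Thus one change of basis replaces (a)–(d). The extension costs nothing: it leaves $k$ unchanged, and for odd $N$ it leaves both residues unchanged.

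The two tools are classical, and both are proved below. That ramification makes a reduction semisimple is known; see [Fe, I, §18] and [En, Lemma 5]. The orthogonalization is the usual Jordan splitting of a lattice, and extracting invariant forms from its layers is the idea of Jantzen's filtration [Ja, II.8]. To my knowledge, their combination as a proof of Serre's theorem is new.

Section 3 contains the entire proof. Section 5 extends the theorem beyond the hypotheses of [Se].

## 3. Proof of Theorem 1

Choose a composition series $0=F_0\subset\dots\subset F_r=L/\pi L$ and an **odd** integer $N\ge r$. Put
$$S=R[t]/(t^N-\pi).$$
Since $t^N-\pi$ is an Eisenstein polynomial, $S$ is a discrete valuation ring with uniformizer $t$ and residue field $k$ [LF, I, §6]. Let $K'$ be its fraction field. Extend $B$ and the action of $A$ to $K'\otimes_KV$. A bar denotes reduction modulo the maximal ideal.

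### Step 1. Rescale a basis

Lift a basis of $L/\pi L$ adapted to the composition series to a basis $e_1,\dots,e_n$ of $L$. Let $w_i\in\{1,\dots,r\}$ be the least index with $\bar e_i\in F_{w_i}$. For $a\in A$, write $ae_j=\sum_i a_{ij}e_i$. Then $\pi$ divides $a_{ij}$ when $w_i>w_j$, and the diagonal blocks $(\bar a_{ij})_{w_i=w_j}$ give the action of $a$ on $V_k$.

Let $M$ be the $S$-lattice with basis $t^{w_1}e_1,\dots,t^{w_n}e_n$. In this basis the matrix of $a$ has entries
$$t^{\,w_j-w_i}\,a_{ij}.$$
The diagonal blocks are unchanged. Every other entry lies in $tS$: this is clear if $w_i<w_j$, and if $w_i>w_j$ its valuation is at least $N-(r-1)\ge1$. Hence $M$ is $A$-stable and
$$\overline M=M/tM\cong V_k .$$
In particular, $\overline M$ is a semisimple $A$-module.

### Step 2. Orthogonalize

We use the Gram–Schmidt step in the following form.

> $(*)$ Let $U$ be a symmetric or alternating $S$-valued form on an $S$-module $Q$. If the Gram matrix of $x_1,\dots,x_d\in Q$ is invertible modulo $t$, then these vectors are a basis of their span $P$, and $Q=P\perp P^\perp$.

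Indeed, the Gram matrix is invertible over $S$. So for each $y\in Q$, the equations $U(x_i,\,y-\sum_j s_jx_j)=0$ have a unique solution in $S^d$.

**Claim.** *There are an orthogonal decomposition $M=P_1\perp\dots\perp P_s$ and integers $m_j$ such that each $\overline{P_j}$ is an $A$-submodule of $\overline M$, and the form $t^{-m_j}B|_{P_j}$ is $S$-valued and reduces to a nondegenerate compatible form $\beta_j$ on $\overline{P_j}$.*

*Proof.* Suppose that $M=P_1\perp\dots\perp P_j\perp Q$, where $P_1,\dots,P_j$ are as required and $\overline Q$ is a nonzero $A$-submodule. Initially $j=0$ and $Q=M$. We split off one more summand.

Since $B$ is nondegenerate, its values on $Q\times Q$ generate $t^mS$ for some integer $m$. Let $\beta\neq0$ be the form on $\overline Q$ obtained by reducing $t^{-m}B$.

The form $\beta$ is compatible. To see this, let $x,y\in Q$ and $a\in A$. As $\overline Q$ is a submodule, there are $x',y'\in Q$ with $ax\equiv x'$ and $a^*y\equiv y'$ modulo $tM$. As $Q$ is an orthogonal summand, $B(Q,M)\subset t^mS$. Therefore
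$$B(x',y)\equiv B(ax,y)=B(x,a^*y)\equiv B(x,y')\pmod{t^{m+1}S}.$$

It follows that the radical $Z$ of $\beta$ is a proper $A$-submodule of $\overline Q$. **By semisimplicity**, $\overline Q=X\oplus Z$ for a nonzero $A$-submodule $X$, and $\beta$ is nondegenerate on $X$.

Lift a basis of $X$ to $Q$, and let $P_{j+1}$ be the span of the lifts. Applying $(*)$ to $t^{-m}B$ gives $Q=P_{j+1}\perp Q'$. The summand $P_{j+1}$ is as required, with $m_{j+1}=m$. The reduction $\overline{Q'}$ is the $\beta$-orthogonal complement of $X$, which is the submodule $Z$. So we may continue with $Q'$, whose rank is smaller. $\square$

Now define
$$(E_1,b_1)=\mathop{\perp}_{m_j\text{ even}}(\overline{P_j},\beta_j),\qquad (E_2,b_2)=\mathop{\perp}_{m_j\text{ odd}}(\overline{P_j},\beta_j).$$
Then $V_k\cong E_1\oplus E_2$, and the forms $b_i$ are symmetric (resp. alternating) because $B$ is. This proves part 1.

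### Step 3. Read off the residues

Assume that $B$ is symmetric and $\operatorname{char}k\ne2$. Let $\partial'_1,\partial_2'$ be the residues of $K'$ with respect to $t$.

Let $U$ be a symmetric form on a nonzero finite free $S$-module, with $\overline U$ nondegenerate. Then $U(x,x)$ is a unit for some $x$. By $(*)$ and induction, $U$ can be diagonalized with unit entries. So (1) gives
$$
(\partial'_1,\partial'_2)[t^mU]=
\begin{cases}([\overline U],\,0)& m\text{ even},\\ (0,\,[\overline U])& m\text{ odd}.\end{cases}
\tag{2}
$$
Summing over the $P_j$, we get $[b_i]=\partial_i'[B_{K'}]$.

Finally, $\partial'_i[B_{K'}]=\partial_i[B]$. It suffices to check this on the generators $\langle u\pi^m\rangle$ of $W(K)$. Over $K'$ such a form becomes $\langle ut^{Nm}\rangle$, and $Nm\equiv m\pmod 2$. This proves part 2. $\blacksquare$

## 4. An example

Let the symmetric group $\mathfrak S_3$ permute the coordinates of $L=\mathbf Z_3^3$, with the standard inner product and $\pi=3$. The module $L/3L$ is not semisimple. The basis
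$$e_1=(1,1,1),\qquad e_2=(1,-1,0),\qquad e_3=(1,0,0)$$
is adapted to a composition series with factors $1,\mathrm{sgn},1$. With $t^3=3$, the Gram matrix of $te_1,t^2e_2,t^3e_3$ is
$$t^4\begin{pmatrix}t&0&1\\0&2&t\\1&t&t^2\end{pmatrix},\qquad\text{so}\qquad b_1=\begin{pmatrix}0&0&1\\0&2&0\\1&0&0\end{pmatrix},\quad E_2=0 .$$
The hyperbolic plane on $1\oplus1$, which part (d) of the earlier proof constructs separately, appears here in the leading term of $B$.

The extension of scalars in Step 1 cannot be omitted in general. For the group of cube roots of unity acting on the $\mathbf Q_3$-space $\mathbf Q_3(\zeta_3)$, every stable lattice is a fractional ideal. Its reduction modulo 3 is $\mathbf F_3[x]/(x-1)^2$, which is not semisimple.

## 5. Two extensions

Nothing in this section is needed for Theorem 1.

### Residue characteristic 2

In any characteristic, let $W$ denote the Witt group of nondegenerate symmetric bilinear forms modulo metabolic forms. It is generated by forms of rank one, and (1) still defines additive maps [MH, IV, §1]. With this convention, **part 2 of Theorem 1 also holds when $\operatorname{char}k=2$.**

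We used $\operatorname{char}k\ne2$ only to prove (2). Here is a proof of (2) in general, by induction on the rank of $U$. If some $U(x,x)$ is a unit, split off $Sx$ by $(*)$. Otherwise choose $x,y$ with $U(x,y)=1$, and let $e$ be the added basis vector in $U\perp\langle1\rangle$. The vectors $e+x$ and $e-y$ are orthogonal, and their norms $u=1+U(x,x)$ and $u'=1+U(y,y)$ are units. By $(*)$,
$$U\perp\langle1\rangle\cong\langle u,u'\rangle\perp U',$$
where $\overline{U'}$ is nondegenerate and $\operatorname{rank}U'=\operatorname{rank}U-1$. Now (2) follows by additivity.

### Arbitrary valuation rings

Let $R$ now be any valuation ring, with maximal ideal $\mathfrak m$ and valuation $v:K^\times\twoheadrightarrow\Gamma$. Let $L$ be an $A$-stable $R$-submodule spanned by a basis of $V$, and let $V_k$ be the semisimplification of $L/\mathfrak mL$.

For each $c\in K^\times$ there is an additive map $\delta_c:W(K)\to W(k)$ with $\delta_c\langle cu\rangle=\langle\bar u\rangle$ for $u\in R^\times$, and $\delta_c\langle x\rangle=0$ when $v(x)\notin v(c)+2\Gamma$. See [Kn, §3] for $c=1$; the general case follows by scaling. Fix a set $C\subset K^\times$ that maps bijectively onto $\Gamma/2\Gamma$.

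**Theorem 2.** *Let $B$ be a nondegenerate compatible form on $V$ which is symmetric (resp. alternating). Then $V_k=\bigoplus_{c\in C}E_c$, where each $A$-submodule $E_c$ carries a nondegenerate compatible symmetric (resp. alternating) form $b_c$. In the symmetric case, $[b_c]=\delta_c[B]$.*

*Proof.* Replace $\pi^{1/N}$ by an indeterminate $t$ of infinitesimal positive value. That is, give $K'=K(t)$ the valuation
$$v\Big(\sum x_it^i\Big)=\min_{x_i\neq0}\,(v(x_i),i)\in\Gamma\times\mathbf Z,$$
with the lexicographic order. Its valuation ring $S$ has maximal ideal $tS$, since $(0,1)$ is the least positive value. Its residue field is $k$, since the minimum is always attained by a single monomial. Moreover $\mathfrak m\subset t^NS$ for every $N$, so Step 1 applies with $\mathfrak m$ in place of $\pi R$.

In Step 2, the values of $B$ on $Q\times Q$ generate a nonzero finitely generated fractional ideal of $S$, which is therefore principal. Replace $t^m$ by a generator of the form $cz^2$ or $ctz^2$, with $c\in C$ and $z\in K'^\times$. The proof of the Claim is otherwise unchanged. Let $(E_c,b_c)$ be the orthogonal sum of the pieces $(\overline{P_j},\beta_j)$ with a given $c$.

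In the symmetric case, write $\delta'$ for the residue maps of $K'$. The reduction to rank one used for (2) gives
$$[b_c]=\delta'_c[B_{K'}]+\delta'_{ct}[B_{K'}].$$
The first term is $\delta_c[B]$ and the second is $0$, as one checks on rank-one forms over $K$. $\blacksquare$

In this generality almost self-dual lattices need not exist. Take $\Gamma=\mathbf Z[1/3]$ and $B=\langle x\rangle$ with $v(x)=1$. For a lattice $\Lambda=Re$, the value of $B(e,e)$ lies in $1+2\Gamma$ and so is nonzero. The inclusions $\mathfrak m\Lambda'\subset\Lambda\subset\Lambda'$ would make it the least positive element of $\Gamma$, and there is no such element.
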